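\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\Ss}{S_{\mathrm{SG}}}
\newcommand{\Sm}{S_{\mathrm{FT}}}
\newcommand{\blk}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Black Brane Entropy\\from Brane-Antibrane Supercharges}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Black branes far from extremality can be modelled by two decoupled gauge theories, living on a stack of branes and a stack of antibranes. This model misses the Bekenstein-Hawking entropy by a constant factor ($2^{3/4}$ for three-branes), and has to postulate that its two gases have equal energies. We show that both defects disappear if one adds the supercharges of the two theories instead of their Hamiltonians. The spacetime superalgebra then fixes the mass formula and forces the energies to be equal, leaving no adjustable parameter. We prove that the maximal entropy of the resulting model equals, coefficient included, that of the static black hole of Type II theory on $T^p$, $p\le 5$, at any distance from extremality and for arbitrary values of all its charges: ten for $p=3$, sixteen for $p=4$ and twenty-seven for $p=5$. The additivity of the supercharges is an assumption. The equation of state of each gas comes from holography for $p\le4$, and from a count of string states for $p=5$.
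\end{abstract}

\maketitle

\section{D-branes, Antibranes, and Entropy}
\label{1sec}

String theory explains the entropy of a black hole most convincingly when the hole is supersymmetric or nearly so \cite{sv}. The simplest thermal example is a stack of $N$ D3-branes wrapped on a torus of volume $V$. Each brane has mass $\mu=\tau_3V$, where $\tau_3=\sqrt{\pi}/\kappa$ and $\kappa^2=8\pi G_N$. The light excitations are those of $\cN=4$ $U(N)$ super-Yang-Mills theory (SYM), and for $g_sN\gg1$ the AdS/CFT correspondence \cite{gkp,malda} assigns to a gas of them
\be\label{gas}
E=\frac{3\pi^2}{8}N^2VT^4~,\qquad S=\frac{\pi^2}{2}N^2VT^3~.
\ee
This describes the black three-brane as long as $E\ll\mu N$. In the opposite limit of a neutral brane with mass $M$, supergravity gives
\be\label{neutral}
\Ss=k\left(\frac{2M}{5}\right)^{5/4},\qquad
k\equiv 2\pi^{1/4}\kappa^{1/2}V^{-1/4}~,
\ee
whose negative specific heat rules out any single gas with a fixed number of species.

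Building on \cite{hms}, Danielsson, G\"uijosa and Kruczenski \cite{dgk} proposed to use $N_+$ branes and $N_-$ antibranes. They argued that at strong coupling the strings joining the two stacks acquire a large thermal mass, so that two decoupled SYM theories remain. They then maximized the total entropy over the number of pairs, with
\be\label{old}
M=\mu(N_++N_-)+E_++E_-~.
\ee
The outcome depends on mass and charge exactly as in supergravity, but two things are amiss. The entropy is too small by a factor of $2^{3/4}$, as though each gas should have been given the energy of both. And in the charged case one must set $E_+=E_-$ by hand, although this puts the gases at different temperatures.

Both features survived the extension of the model to rotation, other dimensions and several charges \cite{ghm,sp,bl,rama,lif}. The equal-energy condition was related in \cite{gg} to stability under Hawking emission, and it resembles a level-matching rule for instanton and anti-instanton strings inferred from T-duality in \cite{dvv}. The numerical factor can be removed by rescaling tensions and energies \cite{rama}, by postulating one gas shared by the two stacks \cite{siwach}, or by a phenomenological ansatz for the effective number of degrees of freedom \cite{ohshima}. The last two proposals are the closest to ours. They give the correct entropy for one charge, but as their authors point out, the formulas are not derived from the gauge theories. In a different approach, bound states of extremal black holes with opposite charges have been found to carry half of the Schwarzschild entropy \cite{heidmann}.

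In this paper we keep the two decoupled theories and their equation of state, and give up (\ref{old}). Supersymmetry determines the Hamiltonian in terms of the supercharges, so we take the latter to be the additive quantities. In Section \ref{2sec} we show that this leads to a different mass formula, and to $E_+=E_-$ as a constraint. In Section \ref{3sec} we prove that the model then reproduces the entropy of the black hole with arbitrary D3-brane, D-string, F-string and momentum charges. This is a much stronger test than matching one coefficient, because the answer has a duality symmetry that mixes the rank of the gauge group with fluxes and momenta. Section \ref{4sec} treats the other branes.

The gauge theory superalgebra that we use is familiar from Matrix theory \cite{bss,hv}, and the non-extremal entropy has been expressed through the eigenvalues of the spacetime superalgebra in \cite{kr,cg}. To our knowledge, the rule for combining the two theories, and the results that follow from it, are new.

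\section{Supersymmetry of Brane-Antibrane Systems}
\label{2sec}

Consider Type IIB theory on $T^3$, with vanishing asymptotic form fields. A particle in the remaining seven dimensions can carry ten charges, which we measure in units of mass: the D3-brane charge $q$, the F-string and D-string windings $\vec e$ and $\vec m$, and the momentum $\vec P$ along the torus. The 32 supercharges form four copies (a spinor of the transverse $SO(6)$) of a complex four-component object $\cQ$. In the rest frame each copy obeys $\{\cQ,\cQ^\dagger\}=\cA$, where \cite{op}
\be\label{alg}
\cA=M+Z~,\qquad
Z=\blk{q+\vec P\cdot\vec\sigma}{F}{F^\dagger}{-q+\vec P\cdot\vec\sigma},
\ee
and $F=(\vec e-i\vec m)\cdot\vec\sigma$ is a general traceless $2\times2$ matrix. The lower two components of $\cQ$ are those preserved by D3-branes, and the upper two those preserved by antibranes.

The SYM theory on the branes also has 32 supercharges. Sixteen act linearly, and the other sixteen shift the $U(1)$ gaugino. Let us define $y_\pm=2\mu N_\pm$, and let $F_+=(\vec e_+-i\vec m_+)\cdot\vec\sigma$ collect the electric and magnetic $U(1)$ fluxes, which represent dissolved strings. If $\theta$ is the canonically normalized zero mode of the $U(1)$ gaugino, the two sets of generators are
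\be\label{gens}
\cQ_+=\begin{pmatrix}\sqrt{y_+}\,\theta\\[2pt]
F_+^\dagger\theta/\sqrt{y_+}+\cQ_{\rm gas}\end{pmatrix}.
\ee
Here $\cQ_{\rm gas}$ is built from all the other modes, and we take the stack to be at rest in the transverse directions. The anticommutator of $\cQ_{\rm gas}$ with its adjoint is $H_+=E_{\rm gas}+\vec P_{\rm gas}\cdot\vec\sigma$. One thus obtains the algebra of \cite{bss,hv},
\be\label{Ap}
\cA_+=\blk{y_+}{F_+}{F_+^\dagger}{K_+},\qquad
K_+=H_++\frac{F_+^\dagger F_+}{y_+}~.
\ee
The matrix $K_+=E_++\vec P_+\cdot\vec\sigma$ contains the full SYM energy and momentum, to which the fluxes contribute $(e_+^2+m_+^2)/y_+$ and the Poynting term $2\vec e_+\times\vec m_+/y_+$. The normalization of the two rows of (\ref{gens}) is not at our disposal. It is fixed by requiring that the quantized momenta and fluxes enter (\ref{Ap}) in the same units as they enter (\ref{alg}).

On the antibranes the two sets of supersymmetries trade places:
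\be\label{Am}
\cA_-=\blk{K_-}{F_-}{F_-^\dagger}{y_-},\qquad
K_-=H_-+\frac{F_-F_-^\dagger}{y_-}~.
\ee

We now make our one new assumption: \emph{the spacetime supercharges are the sums $\cQ=\cQ_++\cQ_-$ of those of the two SYM theories}. Since the theories are decoupled, $\cQ_+$ and $\cQ_-$ anticommute, and
\be\label{sum}
\cA=\cA_++\cA_-~.
\ee
The off-diagonal blocks of this equation say that the fluxes add. The traceless parts of the diagonal blocks give $\vec P_+=\vec P_-=\vec P$, and their traces give
\be\label{Mpm}
M+q=y_++E_-~,\qquad M-q=y_-+E_+~.
\ee
But the Ramond-Ramond charge is $q=\mu(N_+-N_-)$. The algebra therefore closes only on states with
\be\label{match}
E_+=E_-\equiv E~,
\ee
and on these states
\be\label{new}
M=\mu(N_++N_-)+E~.
\ee

So the two energies must agree, and their common value is counted once. The reason is that each SYM Hamiltonian appears in the anticommutators of only half of the supercharges, whereas $M$ is the average over all of them. The conditions $K_+=K_-$ commute with $\cQ$, and play the role that level matching plays for the left- and right-movers of a closed string.

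We should be clear about the content of the assumption. For an isolated stack, Born-Infeld terms correct the shift generators, and the energies of well-separated stacks do add. Our postulate is that the coincident system, with variable $N_\pm$, is described by the uncorrected Yang-Mills generators. We have not derived this from open string theory.

It can, however, be tested at zero temperature, where neither gravity nor strong coupling enters. Take $N_+=N_-$, with a total D-string charge $m$. The lowest energy is reached when each stack carries half of the flux, so that $E=m^2/4y$ with $y=y_\pm$. Minimizing over the number of pairs,
\be\label{bps}
M=\min_y\left(y+\frac{m^2}{4y}\right)=m~,
\ee
which is precisely the BPS mass of the D-strings. The rule (\ref{old}) would give $\sqrt2\,m$. The discrepancy of the original model is thus present already in its ground states, where supersymmetry tells us the correct answer.

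\section{Microscopic Model}
\label{3sec}

A macrostate of the model is a pair of matrices of the forms (\ref{Ap}) and (\ref{Am}), with $y_\pm>0$ and $H_\pm\ge0$, which satisfy (\ref{sum}) and $y_+-y_-=2q$. Its entropy is $S_++S_-$, and we define $\Sm(M,Z)$ to be the maximum of this sum. We work at leading order in large charges, so $N_\pm$ and the fluxes are treated as continuous, and (\ref{match}) is understood to hold within a microcanonical window. As in \cite{dgk}, we use the equation of state (\ref{gas}) throughout. The fluxes belong to the free $U(1)$ sector, and at this order they affect the entropy only by using up energy and momentum.

A gas with rest energy $3B/2$ and rapidity $\vec\eta$ has energy $B(\cosh2\eta+\frac12)$ and momentum $B\sinh2\eta$, and its entropy is larger by a factor $\cosh\eta$ than at rest. In terms of the unimodular matrix $u=\exp(\vec\eta\cdot\vec\sigma)$, equation (\ref{gas}) becomes
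\be\label{eos}
H=B\left(u^2+\frac12\right),\qquad
S=\frac k4\sqrt y\,B^{3/4}\tr u~,
\ee
with $k$ as in (\ref{neutral}). Every positive $H$ determines $B$ and $u$ uniquely. Since $\tr u^{-1}=\tr u$, we have $\tr(u^{-1}\delta H)=\frac32\tr u\,\delta B+2B\,\delta\tr u$, and the first law reads
\be\label{first}
\delta S=\frac{S}{2y}\,\delta y+\tr(b\,\delta H)~,\quad
b=\frac k8\sqrt y\,B^{-1/4}u^{-1}.
\ee
At fixed $y$ the entropy is concave in $H$. Indeed, its Legendre transform $S-\tr(bH)$ is a positive multiple of $\tr(b^{-1})/\det b$, which is a product of log-convex functions of $b$.

Let us begin with the neutral case, leaving the fluxes aside for the moment. Then $M=y+E$ and
\be
S_++S_-=k\sqrt y\left(\frac{2E}{3}\right)^{3/4}.
\ee
The maximum is at $y=2M/5$, $E=3M/5$, and it equals $k(2M/5)^{5/4}$. This is the supergravity result (\ref{neutral}), with the correct coefficient.

For general charges we need a property of $Z$. Given a $2\times2$ matrix $a$, let $\tilde a=\tr a-a$, so that $a\tilde a=\det a$, and for a $4\times4$ matrix define
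\be
W=\blk{W_{11}}{W_{12}}{W_{21}}{W_{22}}\ \mapsto\
\tilde W=\blk{\tilde W_{22}}{\tilde W_{12}}{\tilde W_{21}}{\tilde W_{11}}.
\ee
This operation reverses products and preserves the spectrum. The matrices $Z$ in (\ref{alg}) are exactly the Hermitian solutions of $\tilde Z=-Z$, so their eigenvalues can be written as $\pm q_1\pm q_2$, with $q_1\ge q_2\ge0$.

The duality group $SO(5)$ acts on $Z$ by conjugation, and maps the general static black hole to a solution with the two charges $q_1,q_2$ \cite{ch}. In terms of $A=\pi^3Vr_0^4/\kappa^2$, where $r_0$ is the horizon parameter, that solution has \cite{cy}
\bea
M&=&A\left(\cosh2\alpha_1+\cosh2\alpha_2+\tfrac12\right),\nonumber\\
q_i&=&A\sinh2\alpha_i~,\label{sugra}\\
\Ss&=&kA^{5/4}\cosh\alpha_1\cosh\alpha_2~.\nonumber
\eea
There is exactly one $A>0$ for each $M>q_1+q_2$. Our main result is that for all such $M$ and all $Z$,
\be\label{main}
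\Sm(M,Z)=\Ss(M,Z)~,
\ee
and that the maximum is attained by a unique macrostate. To prove it we will first exhibit a state with this entropy, then compute the gradient of the entropy there, and finally show that every other state has less.

Let $X$ have the same eigenvectors as $Z$, with each eigenvalue $\pm q_1\pm q_2$ replaced by $\pm\alpha_1\pm\alpha_2$. Then $X$ is an odd real polynomial in $Z$, so $\tilde X=-X$, and the positive matrix $g=e^X$ obeys $\tilde g=g^{-1}$. On the eigenvector where $g=e^{\pm\alpha_1\pm\alpha_2}$, the matrix $g\tr g-g^2$ takes the value $e^{\pm2\alpha_1}+e^{\pm2\alpha_2}+1$. Hence (\ref{sugra}) is equivalent to
\be\label{gform}
M+Z=A\left(g\tr g-g^2-\tfrac12\right),\quad
\Ss=\frac k4A^{5/4}\tr g~.
\ee
With $\Pi_+=\diag(1,0)$ and $\Pi_-=\diag(0,1)$ the projectors onto the two blocks, we set
\be\label{split}
\cA_\pm=A\left[g\tr(\Pi_\pm g)-g\,\Pi_\pm g-\tfrac12\Pi_\mp\right].
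\ee
These matrices clearly add up to $M+Z$. We must check that each describes a state of SYM.

Any positive $g$ can be factored as
\be\label{ldl}
g=L^\dagger\blk{a}{0}{0}{c}L~,\qquad L=\blk{1}{w}{0}{1},
\ee
with $a$ and $c$ positive, and then
\be\label{ginv}
g^{-1}=\blk{a^{-1}+wc^{-1}w^\dagger}{-wc^{-1}}{-c^{-1}w^\dagger}{c^{-1}}.
\ee
Comparing the second column with that of $\tilde g$ gives $c^{-1}=\tilde a$ and $\tilde w=-w$. In particular $w$ is traceless, and the matrix $u=\sqrt{\det a}\,c$ satisfies
\be\label{uprop}
\det u=1~,\qquad \sqrt{\det a}\,\tr u=\tr a~.
\ee
Now $L\Pi_+L^\dagger=\Pi_+$ and $L^\dagger\Pi_-L=\Pi_-$. Using also $a\tr a-a^2=\det a$, we find
\be\label{diag}
\cA_+=A\,L^\dagger\blk{\det a}{0}{0}{c\tr a-\frac12}L~.
\ee
By (\ref{uprop}), $c\tr a=u\tr u=u^2+1$. So $\cA_+$ does have the form (\ref{Ap}), with
\be\label{state}
y_+=A\det a~,\quad F_+=y_+w~,\quad H_+=A\left(u^2+\tfrac12\right).
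\ee
The gas has $B=A$, and (\ref{eos}) gives
\be\label{Spm}
S_+=\frac k4A^{5/4}\tr a=\frac k4A^{5/4}\tr(\Pi_+g)~.
\ee

Exchanging the two blocks preserves the condition $\tilde g=g^{-1}$, so the same argument applies to $\cA_-$. The energies follow directly from (\ref{split}),
\be
2E_\pm=A\left[\tr g_{11}\tr g_{22}-\tr(g_{12}g_{21})-1\right].
\ee
They are equal, which by (\ref{Mpm}) means that $y_+-y_-=2q$. We therefore have an allowed macrostate, and by (\ref{gform}) and (\ref{Spm}) its entropy is $\Ss$.

Next we compute the gradient, omitting the label $+$ where no confusion can arise. Substituting $H=K-F^\dagger F/y$ in (\ref{first}), the first-order change of $S_+$ is the linear form
\bea
\ell_+&=&\left[\frac S{2y}+\tr(bw^\dagger w)\right]\delta y+\tr(b\,\delta K)\nonumber\\
&&{}-2\,\mathrm{Re}\tr(bw^\dagger\delta F)~.\label{ell}
\eea
Define $\beta_0=\frac12kA^{1/4}=\pi r_0$. In the state (\ref{state}) we have $b=\frac14\beta_0c^{-1}$ and $S/2y=\frac14\beta_0\tr a^{-1}$. Comparison with (\ref{ginv}), and the same calculation for the antibranes, show that
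\be\label{grad}
\ell_\pm=\frac{\beta_0}{4}\tr\left(g^{-1}\delta\cA_\pm\right).
\ee
The same matrix $g^{-1}$ appears for both stacks. Consequently $\ell_++\ell_-=0$ whenever $\delta\cA_++\delta\cA_-=0$.

This shows that the state is stationary. Since $S_\pm$ are not concave in all their variables, more is needed to show that it is the maximum. Take any other macrostate with the same $M$ and $Z$, denote its variables by hats, and let $\delta$ now stand for finite differences. Holding $q$ and the diagonal blocks of (\ref{sum}) fixed requires
\be\label{dK}
\delta y_+=\delta y_-~,\qquad \delta K_\pm=-\delta y_\pm~.
\ee
For the branes, write $\hat y=t^2y$ and $\hat F=t(F+\Delta)$ with $t>0$. Then
\be
\hat H-H=\delta K-w^\dagger\Delta-\Delta^\dagger w-\Delta^\dagger\Delta/y~.
\ee
The entropy is proportional to $\sqrt y$ and concave in $H$, so
\be
\hat S\le t\left[S+\tr b\,(\hat H-H)\right].
\ee
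Inserting $t\Delta=\delta F-(t-1)yw$ and $\delta y=(t^2-1)y$, and using (\ref{dK}), this becomes
\bea
\hat S-S&\le&\ell_+-\frac ty\tr(b\Delta^\dagger\Delta)\label{ineq}\\
&&{}-(t-1)^2\Big[\frac S2+y\tr(bw^\dagger w)+(t+1)y\tr b\Big].\nonumber
\eea
Because $b$ is positive, $\hat S_+-S_+\le\ell_+$, with equality only if $t=1$ and $\Delta=0$. The antibranes obey the same bound. Adding the two and using $\ell_++\ell_-=0$, we conclude that every other macrostate has strictly smaller entropy. This completes the proof of (\ref{main}).

Let us look at the solution when $q$ is the only charge. Then $g=\diag(e^{\alpha},e^{-\alpha})$, the fluxes vanish, and
\be\label{one}
\mu N_\pm=\frac A2e^{\pm2\alpha}~,\quad E=\frac{3A}2~,\quad
\frac1{T_\pm}=\frac{\pi r_0}{2}e^{\pm\alpha}~.
\ee
The brane numbers are those found in \cite{dgk}, and the pressure, $[E/3-\mu(N_++N_-)]/V$, still agrees with supergravity. The gas temperatures now combine into the Hawking temperature,
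\be\label{temps}
\frac1{T_+}+\frac1{T_-}=\pi r_0\cosh\alpha=\frac1{T_H}~.
\ee
They are different because they are conjugate to different conserved quantities, $M-q$ and $M+q$. For the same reason they can be seen separately in supergravity, as was asked for in \cite{dgk}. The horizon potential is $\Phi=\tanh\alpha$, so the Boltzmann factor for emitting energy $\omega$ and charge $\delta q$ is
\be
e^{-(\omega-\Phi\delta q)/T_H}=e^{-(\omega-\delta q)/T_+}\,e^{-(\omega+\delta q)/T_-}~.
\ee

The approach to extremality no longer requires a transition to another class of states. As $\alpha\to\infty$ the antibranes carry a fraction $e^{-2\alpha}$ of the entropy, $M-q\to E$, and we recover the single gas of \cite{gkp}. The temperature $T_-$ does reach the string scale, but only when that fraction is of order $l_s^2/r_0^2$, which is negligible in the supergravity limit.

For this one charge, (\ref{match}) and (\ref{new}) reduce to the ansatz of \cite{siwach}, which is equivalent to that of \cite{ohshima}. With several charges, the presence of two distinct theories is essential. For instance, let $q=\vec m=0$ and $\vec e\perp\vec P$. If neither stack carried magnetic flux, $H_\pm\ge0$ would imply $M\ge|\vec e\,|+|\vec P|$, which lies above the BPS mass $(e^2+P^2)^{1/2}$. The state (\ref{split}) avoids this by giving the stacks opposite magnetic fluxes, whose Poynting vectors carry part of $\vec P$.

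The solution (\ref{one}) also has a geometric reading, suggested by the Matrix theory treatment of black holes \cite{bfks,dmrr}. Duality turns the black three-brane into a neutral brane boosted along the M-theory circle $z$. With $x^\pm=x^0\pm z$, its integrated stress tensor has components $T^{\pm\pm}=2y_\pm$ and $T^{+-}=2E$. The two stacks can thus be pictured as the two light-like segments of a Cauchy surface that winds once around the circle, and (\ref{match}) as the symmetry $T^{+-}=T^{-+}$. None of our derivations relies on this picture.

Finally, let the black hole rotate. If $S_0(A,j)$ is the entropy of the Myers-Perry hole with mass $5A/2$ and angular momenta $j$, the charged solution has $M$ and $q_i$ as in (\ref{sugra}), and $(S,J)=(S_0,j)\cosh\alpha_1\cosh\alpha_2$ \cite{cy}. The SYM gas with R-charges \cite{ho}, set in motion as before, has $H$ as in (\ref{eos}) and
\be
(S,J)=\nu\,\big(S_0(B,j),\,j\big)~,\qquad \nu=\tfrac14\sqrt{y/B}\,\tr u~.
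\ee
In the state (\ref{split}), $B=A$ and $\nu_\pm=\frac14\tr(\Pi_\pm g)$. Giving both gases the same $j$ therefore reproduces both the entropy and $J=J_++J_-$. Let $\beta_0$ and $\Omega$ now be the inverse temperature and angular velocities of the Myers-Perry hole. Its first law and Smarr relation, $S_0+\beta_0\Omega\cdot j=2\beta_0B$, imply for each gas
\be
\delta S+\beta_0\Omega\cdot\delta J=\beta_0\left(2B\,\delta\nu+\tfrac52\nu\,\delta B\right).
\ee
The right-hand side depends on $j$ only through $\beta_0$, so by the static calculation it equals (\ref{grad}). The state is therefore stationary at fixed $M$, $Z$ and $J$. We do not claim that it is a maximum, since the entropy of a rapidly spinning gas is not concave.

\section{Other Branes}
\label{4sec}

The proof used very little that is special to three-branes. For Type II theory on $T^p$ with $p\le4$, put $n=7-p$ and $A=n\,\Omega_{n+1}Vr_0^n/4\kappa^2$, where $\Omega_{n+1}$ is the volume of the unit sphere. The black hole is described by (\ref{sugra}) with $\frac12$ replaced by $2/n$ and $kA^{5/4}$ replaced by $k_nA^{1+1/n}\equiv8\pi r_0A/n$ \cite{cy,ch}. The strongly coupled gas on the D$p$-branes has \cite{kt}
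\be\label{eosn}
H=B\left(u^2+\frac2n\right),\qquad
S=\frac{k_n}4\sqrt y\,B^{\frac12+\frac1n}\tr u~.
\ee
The first law (\ref{first}) holds with $b=\frac18k_n\sqrt y\,B^{1/n-1/2}u^{-1}$. The Legendre transform is a positive multiple of $\tr(b^{-1})(\det b)^{-2/(n-2)}$, so $S$ is again concave in $H$. If we replace $\frac12$ by $1-2/n$ in (\ref{gform}), (\ref{split}) and (\ref{diag}), every step goes through with $\beta_0=\frac12k_nA^{1/n}$. It remains to check that $F_\pm$ and $K_\pm$ contain only charges which exist on the brane in question.

For $p=2$ the six charges are obtained by taking all the matrices to be real. For $p=1$ the blocks are real and diagonal, and for $p=0$ they are multiples of the identity. For M2-branes on $T^2$ we have $n=6$, and the matrices are real with $F_\pm=0$. Each of these conditions is inherited by $g$, and hence by (\ref{split}).

For $p=4$, or equivalently for M5-branes on $T^5$, the blocks are quaternionic. In what follows $\tr$ is the real part of the trace, and the determinant of a Hermitian matrix is the product of its eigenvalues. The sixteen charges form the matrix \cite{op}
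\be
Z=\blk{q+\mathsf P}{F}{F^\dagger}{-q-\mathsf P},\qquad F^\dagger=-F~,
\ee
where $\mathsf P$ is traceless and Hermitian and contains the five momenta. These are the Hermitian matrices that obey $\rho Z\rho=-Z$, with $\rho$ the matrix that exchanges the two blocks. The eigenvalues are again $\pm q_1\pm q_2$, and now $g^{-1}=\rho g\rho$. From (\ref{ginv}) we get $c=a^{-1}$ and $w^\dagger=-w$. So $F_+$ has the required form and (\ref{uprop}) holds, which is all that the proof needs. This establishes (\ref{main}) for all $p\le4$, and removes the factors $2^{2/3}$ and $2^{5/6}$ found for the M-branes in \cite{dgk}.

The case $p=5$ deserves a separate treatment, because here the equation of state does not have to be borrowed from gravity. The 27 charges form a general traceless Hermitian quaternionic $4\times4$ matrix $Z$. The supercharges come in two $SO(4)$ chiralities, with anticommutators $\cA=M+Z$ and $\cA'=M-Z$ \cite{op}. The little string theory on the D5-branes has sixteen fluxes \cite{seiberg}, which make up a general $F_+$. It contributes (\ref{Ap}) to $\cA$, and to $\cA'$ it contributes
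\be
\cA'_+=\blk{K'_+}{-F_+}{-F_+^\dagger}{y_+},\qquad
K'_+=H'_++\frac{F_+F_+^\dagger}{y_+}~.
\ee
Here $K_+$ and $K'_+$ both have trace $2E_+$, and their traceless parts are the left- and right-moving combinations of momentum and string winding. For the antibranes the blocks are exchanged. We impose (\ref{sum}) on both $\cA$ and $\cA'$, together with $y_+-y_-=2q$.

The excitations of $N$ D5-branes are counted by a string with central charge $6$ and tension $1/(2\pi g_sNl_s^2)$ \cite{m5}, whose entropy is
\be\label{lst}
S=\pi l_s\sqrt{g_sN}\left(\sqrt{\det H}+\sqrt{\det H'}\right).
\ee
Since $\kappa^2\tau_5=2\pi^2g_sl_s^2$, the prefactor equals $\frac18k_2\sqrt y$, with $k_2=4\kappa/\sqrt V$.

On the supergravity side, write the eigenvalues of $Z$ as $\sum_{i=1}^3\epsilon_iq_i$, where the $\epsilon_i$ are signs with product $+1$. Then \cite{hms,cg}
\bea
&&M=A\sum_i\cosh2\alpha_i~,\qquad q_i=A\sinh2\alpha_i~,\nonumber\\
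&&\Ss=k_2A^{3/2}\prod_i\cosh\alpha_i~.\label{5d}
\eea
Let $g$ have the eigenvectors of $Z$ and the eigenvalues $\exp(\sum_i\epsilon_i\alpha_i)$, so that $\det g=1$. Evaluating on eigenvectors as before,
\bea
M\pm Z&=&A\left(g^{\pm1}\tr g^{\pm1}-g^{\pm2}\right),\nonumber\\
\Ss&=&\tfrac18k_2A^{3/2}\left(\tr g+\tr g^{-1}\right).
\eea
We split the two algebras according to
\bea
\cA_\pm&=&A\left[g\tr(\Pi_\pm g)-g\,\Pi_\pm g\right],\\
\cA'_\pm&=&A\left[g^{-1}\tr(\Pi_\mp g^{-1})-g^{-1}\Pi_\mp g^{-1}\right].\nonumber
\eea

The factorization (\ref{ldl}), in which now $\det a\det c=1$, gives
\bea
\cA_+&=&A\,L^\dagger\diag(\det a,\;c\tr a)\,L~,\\
\cA'_+&=&A\,L^{-1}\diag(a^{-1}\tr c^{-1},\;\det a)\,(L^\dagger)^{-1}.\nonumber
\eea
Both matrices have $y_+=A\det a$ and $F_+=y_+w$. The gas is described by $H_+=Ac\tr a$ and $H'_+=Aa^{-1}\tr c^{-1}$, which have equal traces. This is therefore a state of the five-brane theory. The same holds for the antibranes, and $2E_\pm=A[\tr g_{11}\tr g_{22}-\tr(g_{12}g_{21})]$, so the energies match.

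From (\ref{lst}) we obtain
\bea
S_\pm&=&\tfrac18k_2A^{3/2}\left[\tr(\Pi_\pm g)+\tr(\Pi_\mp g^{-1})\right],\\
\ell_\pm&=&\tfrac1{16}k_2A^{1/2}\left[\tr(g^{-1}\delta\cA_\pm)+\tr(g\,\delta\cA'_\pm)\right],\nonumber
\eea
where the second line follows from $\delta\ln\det H=\tr(H^{-1}\delta H)$ as in (\ref{ell}). Thus $S_++S_-=\Ss$, and $\ell_++\ell_-=0$ at fixed $M$ and $Z$. The function $\sqrt{\det H}$ is concave with positive gradient, and (\ref{dK}) holds for $K'_\pm$ as well as for $K_\pm$. The bound (\ref{ineq}) then applies to each of the two terms in (\ref{lst}), and proves (\ref{main}) for all $M>\sum_i|q_i|$. In particular, the model yields the entropy formula of \cite{hms}, and that of the five-dimensional Schwarzschild black hole, from a count of string states.

\section{Conclusions}
\label{5sec}

We have shown that the two puzzles of the brane-antibrane model have a common solution. If the supercharges of the decoupled theories are added, the superalgebra requires the two energies to be equal and counts them once in the mass. The resulting model has the correct BPS mass for D-strings and joins smoothly onto the near-extremal description. Its maximal entropy coincides with the Bekenstein-Hawking entropy of the static black holes of Type II theory on $T^p$, $p\le5$, for all values of their charges. For rotating three-branes the agreement holds at a stationary point.

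These are exact statements about the model, at leading order in large charges and for configurations that are uniform along the torus. They do not amount to a derivation from string theory. The decoupling of the stacks is taken over from \cite{dgk}, and the use of the uncorrected gauge theory supercharges is our own postulate. What supports it is that a rule with no free constants reproduces a function of as many as 28 variables, along with a duality symmetry that was not built in. The main open problem is to obtain this rule from the dynamics of the open strings that join the branes to the antibranes.

\end{document}
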